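\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\def\ex{{\rm ex}}
\def\Grr{{\mathbb G}_{r\times r}}
\def\Itwo{{\mathbb I}_{\geq 2}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\Z{{\mathbb Z}}

\begin{document}

\title{Behrend's Sphere Excludes Grids%
\footnote{{\it Keywords:} linear hypergraphs, Tur\'an problems, grids,
Behrend's construction.\hfill\break\indent
{\it 2020 Mathematics Subject Classification:} 05D05, 05C65, 11B25.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $r\times r$ {\em grid} consists of two families of $r$ disjoint sets,
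each set of one family meeting each set of the other in a single point.
F\"uredi and Ruszink\'o constructed, for $r\ge4$, linear $r$-uniform
hypergraphs with $n$ vertices and $n^2e^{-O(\sqrt{\log n})}$ edges that have no
such grid and no triangle. Their proof classifies certain arrangements of
pseudolines and then computes the rank of a $12\times12$ matrix.

We give a short proof of their theorem, including the decomposition into
perfect matchings and the case $r=3$. When the slopes of the edges lie on a
sphere, the ways of joining two edges by a third are zeros of one polynomial,
of degree at most one in each of its two variables. This polynomial rules out
both triangles and grids. For $r\ge5$ it even rules out $2\times r$ grids.
\end{abstract}

\section{Linear hypergraphs, grids, and triangles}

This section states the theorem, reviews the earlier work, and lists some
further results. Two elementary tools are prepared in Section~\ref{s:tools},
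and the theorem is proved in Sections~\ref{ss:system}--\ref{ss:three}
without the use of any outside result. The remaining subsections
prove the further results, on which the theorem does not depend.

\subsection{Avoiding grids and triangles together}

We write $[n]:=\{1,\dots,n\}$ and regard a hypergraph as the family of its
edges. It is {\em $r$-uniform} if all edges have size $r$, and {\em linear} if
no two edges have two common vertices. A {\em perfect matching} is a set of
edges partitioning the vertex set. Implied constants may depend on $r$.

\begin{definition}
A $k\times\ell$ {\em grid} consists of $k$ pairwise disjoint edges, the
{\em rows}, and $\ell$ further pairwise disjoint edges, the {\em columns},
such that every row meets every column in exactly one vertex.
A {\em triangle} consists of three edges whose pairwise intersections are three
different one-element sets.
\end{definition}

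Our subject is the main theorem of F\"uredi and
Ruszink\'o~\cite[Theorem~1.6]{FR}.

\begin{theorem}\label{th:main}
For every $r\ge3$ there are $n_0(r)$ and $\beta_r>0$ with the following
property. If $n\ge n_0(r)$, then there is a linear $r$-uniform hypergraph
$\cF$ on $n$ vertices, with no triangle and no $r\times r$ grid, such that
\[
 |\cF|>
 \begin{cases}
  n^{2}\,e^{-\beta_r\sqrt{\log n}} & \text{for } r\ge4,\\[2pt]
  n^{1.6}\,e^{-\beta_3\sqrt{\log n}} & \text{for } r=3.
 \end{cases}
\]
When $r$ divides $n$, the hypergraph $\cF$ is a disjoint union of perfect
matchings, and hence regular.
\end{theorem}

The proof is given in Section~\ref{ss:main} for $r\ge4$ and in
Section~\ref{ss:three} for $r=3$.

\subsection{Earlier proofs and the present one}

Ruzsa and Szemer\'edi~\cite{RSz} for $r=3$, and Erd\H os, Frankl and
R\"odl~\cite{EFR} for all $r\ge 3$, showed that a linear triangle-free
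$r$-uniform hypergraph has $o(n^2)$ edges and may have $n^{2-o(1)}$.
Their edges are arithmetic progressions whose differences, or {\em slopes},
come from Behrend's construction~\cite{Be}.

F\"uredi and Ruszink\'o take this hypergraph modulo an integer $q$, and so
do we. The difficulty is to exclude grids. They convert a grid into an
arrangement of lines in the plane, determine its crossing pattern by a
structure theorem for pseudolines, extract twelve linear equations in twelve
unknowns, and find their rank from a characteristic polynomial checked by
computer~\cite[Sections~2.2--2.4]{FR}.

We know of no other proof of Theorem~\ref{th:main} for $r\ge4$.
Grid-free linear hypergraphs of quadratic size were found by Gishboliner and
Shapira~\cite{GS} and Solymosi~\cite{So} for $r=3$, by Glock, Joos, Kim,
K\"uhn and Lichev~\cite{GJKKL} for $r\ge4$, and by Pohoata~\cite{Po} for all
$r\ge3$. Being so large, they contain triangles.
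For $r=3$ the number of edges in Theorem~\ref{th:main} was improved to
$\Omega(n^{1.6})$ by Ge and Shangguan~\cite{GeS}, and recently to
$n^2e^{-O((\log n)^{2/3})}$ by Kong, Shangguan and Wang~\cite{KSW}, who use a
different, nonlinear construction. We do not recover these improvements.

The earlier proof uses Behrend's set only as a set free of certain equations.
We keep the sphere from which it is made. The condition that a segment between
two given edges has its slope on the sphere looks quadratic in the positions
$s,t$ of the two ends, but the terms $s^2$ and $t^2$ cancel.
(This is the classical fact that collinearity in a quadric relates two of its
lines by a bilinear equation.) A comparison of signs along just two rows of a
grid then replaces both the pseudolines and the matrix.
For $r=3$ we finish by a random deletion, as in~\cite{FR}.

\subsection{Thinner grids and denser hypergraphs}

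Since the argument looks at only two rows, it yields more than
Theorem~\ref{th:main} asks for.

\begin{proposition}\label{pr:thin}
The hypergraph in Theorem~\ref{th:main} can be chosen with no $2\times r$ grid
if $r\ge5$, and with no $3\times4$ grid if $r=4$.
\end{proposition}

The proof is in Section~\ref{ss:thin}.

The pseudolines have a second use in~\cite{FR}. Together with simultaneous
approximation they show, for $r\ge4$ and primes $q>r^{4r}$, that the
transversal design
\[
 \cD_q:=\bigl\{\{(t,y+tm):t\in[r]\}:\ y,m\in\Z_q\bigr\}
\]
has no $r\times r$ grid. Here there is no sphere, but an argument of Blokhuis,
Korchm\'aros and Mazzocca~\cite{BKM} supplies a conic in its place.
In Section~\ref{ss:design} this gives the following.

\begin{theorem}\label{th:design}
If $r\ge4$ and $q>5r+8$ is a prime, then $\cD_q$ has no $r\times r$ grid.
\end{theorem}

Let $\ex(n,\{\Itwo,\Grr\})$ be the largest size of a linear $r$-uniform
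hypergraph on $n$ vertices with no $r\times r$ grid. The recursion of F\"uredi
and Ruszink\'o, recalled in Section~\ref{ss:dense}, leads from
Theorem~\ref{th:design} to their other estimate~\cite[Theorem~1.2]{FR}.

\begin{corollary}\label{co:dense}
For $r\ge4$ we have
$\ex(n,\{\Itwo,\Grr\})\ge\frac{n(n-1)}{r(r-1)}-O(n^{8/5})$.
\end{corollary}

\section{Tools from number theory and elementary algebra}\label{s:tools}

\subsection{Behrend's sphere}

\begin{lemma}[Behrend~\cite{Be}]\label{le:sphere}
Fix $r\ge3$. For every sufficiently large integer $q$ there are positive
integers $d,K$, an additive map $\varphi:\Z^d\to\Z_q$, and a set
$S\subseteq[K]^d$ such that
\begin{itemize}
\item[\rm(i)] $\varphi$ is injective on the vectors whose coordinates all have
absolute value less than $2rK$;
\item[\rm(ii)] all vectors of $S$ have the same Euclidean length $R$, and
$|S|\ge qe^{-O(\sqrt{\log q})}$.
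\end{itemize}
\end{lemma}

\begin{proof}
Put $d:=\lceil\sqrt{\log q}\,\rceil$, $K:=\lfloor q^{1/d}/(4r)\rfloor$ and
$\varphi(x):=\sum_i x_i(4rK)^{i-1}\bmod q$.
If $x\neq0$ and all $|x_i|<4rK$, then this sum is a nonzero integer of absolute
value less than $(4rK)^d\le q$. This gives (i).
The squared length takes at most $dK^2$ values on $[K]^d$, so one value is taken
at least $K^d/(dK^2)\ge q\,(8r)^{-d}q^{-2/d}/d$ times. This gives (ii).
\end{proof}

\subsection{Zeros of biaffine polynomials}

Call a real polynomial $P(s,t)$ {\em biaffine} if it has degree at most one in
each variable.

\begin{lemma}\label{le:sign}
Let $P$ be biaffine and let $s_1,\dots,s_r$ be a permutation of $[r]$ with
$s_2=1$. If $P(s_t,t)=0$ and $P(t,t)>0$ for all $t\in[r]$, then $r\le3$.
\end{lemma}

\begin{proof}
Suppose that $r\ge4$. Since $P(1,1)>0=P(1,2)$, for $t=3,4$ we have
$P(1,t)<0<P(t,t)$, and so $1<s_t<t$. This forces $s_3=2$ and then $s_4=3$.
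Now $P(t-1,t)$ has degree at most two and vanishes at $t=2,3,4$, hence also at
$t=1$. Thus $P(s,1)$ vanishes both at $s=0$ and at $s=s_1$, so it vanishes
identically. This contradicts $P(1,1)>0$.
\end{proof}

\section{Constructions}

\subsection{Systems mod $q$ with slopes on a sphere}\label{ss:system}

Let $q:=\lfloor n/r\rfloor$ and take $\varphi$ and $S$ from
Lemma~\ref{le:sphere}. The vertex set consists of the parts
$V_t:=\{t\}\times\Z_q$, $t\in[r]$, and $n-rq$ isolated vertices.
For $M\subseteq S$ define
\[
 \cF_M:=\{E(y,a):y\in\Z_q,\ a\in M\},\qquad\text{where}\quad
 E(y,a):=\{(t,\,y+t\varphi(a)):t\in[r]\}.
\]
We call $a$ the {\em slope} of $E(y,a)$. The edge determines its slope, because
$\varphi$ is injective on $S$. The $q$ edges of any one slope partition
$V_1\cup\dots\cup V_r$. Hence $|\cF_M|=q|M|$, distinct intersecting edges have
distinct slopes, and $\cF_M$ is a disjoint union of $|M|$ perfect matchings
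when $r$ divides $n$.

Write $A_t$ for the vertex of an edge $A$ in $V_t$. Given $A,B\in\cF_S$, call
$(s,t)\in[r]^2$ a {\em link of slope $c$} if some edge of slope $c$ contains
both $A_s$ and $B_t$. This edge is allowed to be $A$ or $B$, and $s=t$ is
allowed.

\begin{lemma}\label{le:link}
Suppose that $A=E(y,a)$ and $B=E(z,b)$ have a link. Then there is a vector
$w\in\Z^d$ such that every link $(s,t)$, of any slope $c$, satisfies
\begin{equation}\label{eq:link}
 (t-s)c=w+tb-sa.
\end{equation}
The polynomial
\[
 P(s,t):=|w+tb-sa|^2-(t-s)^2R^2
\]
is biaffine, vanishes at every link, and has $P(t,t)>0$ whenever $A_t\ne B_t$.
\end{lemma}

\begin{proof}
A link gives $(z+t\varphi(b))-(y+s\varphi(a))=(t-s)\varphi(c)$. So the vector
$w=t(c-b)+s(a-c)$ defined by (\ref{eq:link}) has $\varphi(w)=z-y$. Its
coordinates have absolute value less than $2rK$, so by
Lemma~\ref{le:sphere}(i) it is the same for all links.

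The terms $s^2$ and $t^2$ in $P$ cancel because $|a|=|b|=R$, and $P$ vanishes at
a link because $|c|=R$. Finally, $P(t,t)=|w+tb-ta|^2$, and if this is zero then
applying $\varphi$ gives $A_t=B_t$.
\end{proof}

\subsection{No triangles and no grids, the proof of Theorem~\ref{th:main}
for $r\ge4$}\label{ss:main}

{\em The hypergraph $\cF_S$ is linear and triangle-free for every $r\ge3$.}
Let $A$ and $B$ be distinct edges with $A_k=B_k$, and let $a\ne b$ be their
slopes. Since $(k,k)$ is a link, (\ref{eq:link}) gives $w=k(a-b)$, and therefore
\[
 P(s,t)=|(t-k)b-(s-k)a|^2-(t-s)^2R^2=|a-b|^2(s-k)(t-k).
\]
So every link has $s=k$ or $t=k$. A second common vertex of $A$ and $B$, or an
edge completing them to a triangle, would give a link with $s\ne k$ and
$t\ne k$.

\medskip\noindent
{\em It has no $r\times r$ grid if $r\ge4$.}
Every vertex of such a grid lies in exactly one row and exactly one column.
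Take a column $C$, and let $A$ and $B$ be the rows through $C_1$ and $C_2$.
These rows are distinct, hence disjoint. The column through $B_t$ meets $A$ in
a vertex $A_{s_t}$, and $s_1,\dots,s_r$ is a permutation of $[r]$ with $s_2=1$.
Lemma~\ref{le:link} gives $P(s_t,t)=0<P(t,t)$ for all $t\in[r]$, so $r\le3$ by
Lemma~\ref{le:sign}.

\medskip
Since $|\cF_S|=q|S|\ge n^2e^{-O(\sqrt{\log n})}$, we may take $\cF=\cF_S$. \qed

\subsection{Triple systems, the proof of Theorem~\ref{th:main} for $r=3$}
\label{ss:three}

Let $N:=|S|$, and call a subset of $S$ {\em bad} if it is the set of slopes of a
$3\times3$ grid in $\cF_S$. We show that each bad set has six elements and
that there are at most $N^3$ bad sets.

Take any two rows $A,B$ of a grid, with slopes $a,b$. The three columns give
links forming a permutation of $[3]$ without fixed points. After interchanging
the two rows if necessary, these links are $(1,2)$, $(2,3)$, $(3,1)$.
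Let $c_1,c_2,c_3$ be their slopes. Eliminating $w$ from (\ref{eq:link}) we get
\begin{equation}\label{eq:three}
 c_2=c_1+b-a,\qquad c_1+2c_3=2a+b.
\end{equation}
A row and a column intersect, so their slopes differ. If $a=b$, then
$a=(c_1+2c_3)/3$ with $c_1\ne a$, which is impossible on a sphere. Thus any two
rows have different slopes, and by symmetry so do any two columns.
All six slopes are therefore distinct.

By (\ref{eq:three}), the triple $(a,b,c_1)$ determines $c_2$ and $c_3$. It also
determines the slope $u$ of the third row, since
$\varphi(a+b+u)=\varphi(c_1+c_2+c_3)$. Indeed, both sides equal the sum of the
second coordinates of the grid's vertices in $V_2$ minus the corresponding sum
in $V_1$. So there are at most $N^3$ bad sets.

Keep each element of $S$ independently with probability $p:=\frac12N^{-2/5}$,
and then delete one element of every surviving bad set. On average at least
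$pN-p^6N^3>\frac13N^{3/5}$ elements remain. Hence some $M\subseteq S$ with
$|M|>\frac13N^{3/5}$ contains no bad set. Then $\cF=\cF_M$ has no $3\times3$
grid, it is linear and triangle-free by Section~\ref{ss:main}, and it has
$q|M|\ge n^{1.6}e^{-O(\sqrt{\log n})}$ edges.
This completes the proof of Theorem~\ref{th:main}. \qed

\subsection{Two rows, the proof of Proposition~\ref{pr:thin}}\label{ss:thin}

Let $A,B$ be the rows of a $2\times r$ grid in $\cF_S$, and let $P$ be given by
Lemma~\ref{le:link}. We consider only the $r$ links given by the columns.
They form a permutation of $[r]$ without fixed points. Call a link $(s,t)$
{\em rising} if $s<t$. Compare a rising link $(s,t)$ with another link $(s',t')$.
\begin{itemize}
\item If $t'>t$, then $P(s,t')<0<P(t',t')$, so $s<s'<t'$.
\item If $s'<s$, then $P(s',t)<0<P(s',s')$, so $s'<t'<t$.
\end{itemize}
Thus the rising links match an initial segment of $[r]$ to a final segment, in
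order. If there are $k$ of them, then $k<r$ and they are the pairs $(s,s+r-k)$,
$s\in[k]$.

If $k\ge3$, then $P(s,s+r-k)$ vanishes identically. So $P(r,t)$ vanishes at
$t=2r-k>r$ as well as at some $t\in[r]$, contrary to $P(r,r)>0$.
Hence $k\le2$, and interchanging $A$ and $B$ gives $r-k\le2$.
It follows that $r\le4$, and that for $r=4$ the column through $A_1$ contains
$B_3$. Given a third row $B'$, this column would also contain $B'_3\ne B_3$,
which is impossible. \qed

\subsection{All slopes mod $q$, the proof of Theorem~\ref{th:design}}
\label{ss:design}

We work over the field $\Z_q$. After a change of the parameter $y$, we may
index the parts by the symmetric set $T:=\{i-\frac{r+1}2:i\in[r]\}$.
View each edge as a point $(y,m)$ of the plane. The rows and the columns of a
grid then become disjoint $r$-sets $\cA$ and $\cB$ on which $y+tm$ takes the
same $r$ distinct values, for each $t\in T$. The line joining a point of $\cA$
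to a point of $\cB$ is a level set of one of these forms, so it contains no
third point of $\cA\cup\cB$.

For a polynomial $h(y,m)$ put $L(h):=\sum_{\cA}h-\sum_{\cB}h$.
The polynomial $L((y+xm)^k)$ in the variable $x$ has degree at most $k$ and
vanishes on $T$. Since $q>r$, comparing coefficients shows that $L(h)=0$
whenever $\deg h<r$, and that the numbers $\mu_j:=L(y^jm^{r-j})$ satisfy
\begin{equation}\label{eq:mu}
 \sum_{j=0}^r\binom rj\mu_jx^{r-j}=\mu_0\prod_{t\in T}(x-t).
\end{equation}
If $\mu_0=0$, then $L(m^k)=0$ for all $k\le r$, so by Newton's identities $m$
takes the same values on $\cA$ as on $\cB$. But distinct edges with the same $m$
are disjoint. Hence $\mu_0\neq0$, and we rescale $L$ so that $\mu_0=1$.

Next we put all $2r$ points on a conic, following~\cite[Theorem~5.1]{BKM}.
Choose a nonzero polynomial $Q$ of degree at most two vanishing at two points of
$\cA$ and three points of $\cB$. Let $A$ be any other point of $\cA$.
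The remaining $r-3$ points of $\cA$ and $r-3$ points of $\cB$ can be covered in
pairs by $r-3$ lines, all of which miss $A$. The product of $Q$ and the equations
of these lines has degree less than $r$, and applying $L$ to it gives $Q(A)=0$.
So $Q$ vanishes on $\cA$. The same argument with the roles exchanged now shows
that it vanishes on $\cB$.

The points are not collinear, so the quadratic part
$\alpha m^2+\beta ym+\gamma y^2$ of $Q$ is nonzero. As $r\ge4$, we may apply $L$
to $Q\,y^jm^{r-2-j}$ for $j=0,1,2$, which gives
$\alpha\mu_j+\beta\mu_{j+1}+\gamma\mu_{j+2}=0$.
Hence $\Delta:=\det(\mu_{i+j})_{0\le i,j\le2}$ is zero.
(This step is Sylvester's catalecticant argument.)

On the other hand, the odd power sums of $T$ vanish, and the second and fourth
are $p_2=r(r^2-1)/12$ and $p_4=r(r^2-1)(3r^2-7)/240$. So (\ref{eq:mu}) gives
\[
 \mu_1=\mu_3=0,\qquad
 \mu_2=-\frac{p_2}{2\binom r2}=-\frac{r+1}{12},\qquad
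 \mu_4=\frac{p_2^2-2p_4}{8\binom r4}=\frac{(r+1)(5r+7)}{240}.
\]
Therefore $\Delta=\mu_2(\mu_4-\mu_2^2)=-(r+1)^2(5r+8)/4320$, which is nonzero in
$\Z_q$. \qed

\subsection{Filling the parts, the proof of Corollary~\ref{co:dense}}
\label{ss:dense}

This deduction is that of~\cite[Section~3.2]{FR}. For all large $x$ the interval
$[x-x^{3/5},x]$ contains a prime~\cite{IP}, so for large $n$ there is a prime
$q\le n/r$ with $n-rq=O(n^{3/5})$. Let $\cH$ be a largest linear $r$-uniform
hypergraph on $q$ vertices with no $r\times r$ grid. Add to $\cD_q$ an
independent, uniformly random copy of $\cH$ in each part, and call the new edges
{\em inner}. The result is linear. By Theorem~\ref{th:design}, and since a grid is
connected, each of its $r\times r$ grids has both an inner edge and an edge of
$\cD_q$. Say the row $A\subseteq V_t$ is inner.

Suppose that no column is inner. Then $A$ contains all vertices of the grid in
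$V_t$. So every row is inner, and the rows are the intersections of the parts
with the union of the columns. The columns can be chosen in at most $q^{2r}$
ways, and the $r$ rows are then present independently, each with probability
$O(q^{2-r})$. The expected number of such grids is $O(q^{4r-r^2})=O(1)$.

Suppose that a column $B$ is inner. Then all inner edges of the grid lie in
$V_t$. The row and the column through a vertex outside $V_t$ each meet $V_t$
once, so $A$ and $B$ are the only inner edges. Two of the other rows can be
chosen in at most $q^4$ ways. By linearity this leaves $O(1)$ choices for the
columns other than $B$, and then for the rows other than $A$. One of $q$ choices
of $A\cap B$ now determines $A$ and $B$. As $\cH$ has $O(q^3)$ pairs of
intersecting edges, both are present with probability $O(q^{3-(2r-1)})$.
The expected number of such grids is $O(q^{9-2r})=O(q)$.

For some choice of the copies we can therefore destroy all grids by deleting
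$O(q)$ edges. Since $\binom{rq}2=\binom r2q^2+r\binom q2$, the deficit
$\delta(n):=\binom n2/\binom r2-\ex(n,\{\Itwo,\Grr\})$ satisfies
$\delta(n)\le r\delta(q)+O(n^{8/5})$. As $rq^{8/5}\le r^{-3/5}n^{8/5}$, induction
gives $\delta(n)=O(n^{8/5})$. \qed

\section{Conclusion}

For $r\ge4$ the sphere that removes the triangles from the hypergraph of
arithmetic progressions also shows directly that it has no grids.
The argument stops at $r=3$, where $P(s,t)=3st-5s-7t+13$ and
$(s_1,s_2,s_3)=(3,1,2)$ satisfy the hypotheses of Lemma~\ref{le:sign}.
We do not know whether the bound of~\cite{KSW} for triple systems can be raised
to $n^2e^{-O(\sqrt{\log n})}$.

\end{document}
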